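\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Bo}{\mathfrak{B}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}
{\Large\bf Optimal pointwise decay in space and in time for Navier--Stokes flow past a rigid body, without smallness conditions.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
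\end{center}

\begin{abstract}
We study perturbations of a steady Navier--Stokes flow past a Lipschitz body in 3D. The steady flow may be large and unstable; we only exclude purely imaginary eigenvalues of its linearization. Then every $L^2$-strong solution with compactly supported data obeys, far from the body, the same pointwise bound as the time-dependent Oseen fundamental solution. We identify the leading term and show that the bound is optimal. For data that decay more slowly, the solution inherits their rate. The spectral condition is necessary for this transfer of rates.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be open and bounded, with connected Lipschitz boundary. Put $D:=\R^3\setminus\overline\Omega$ and $e_1:=(1,0,0)$, and let $\tau>0$ be the Reynolds number. If $e_1+U$ is a steady viscous incompressible flow past $\Omega$, a perturbation $u$ of this flow solves
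\begin{gather}
\partial_tu+Lu+\tau(u\cdot\nabla)u+\nabla\pi=f,\quad \dv u=0\quad\mbox{in }D\times(0,\infty),\label{NS}\\
u(t)|\partial\Omega=b(t),\qquad u(x,t)\to0\ \ (|x|\to\infty),\qquad u(0)=a,\label{BC}
\end{gather}
where
\[
Lu:=-\Delta u+\tau\partial_1u+\tau(U\cdot\nabla)u+\tau(u\cdot\nabla)U.
\]
For $U=0$ this is the Navier--Stokes system with Oseen term. A solution is called $L^2$-strong if $u\in L^\infty(0,\infty;H^1(D))$ and $\nabla u\in L^2(D\times(0,\infty))$. We ask how fast such a solution decays when $|x|$ and $t$ are large.

Put $\nu(x):=1+|x|-x_1$. Our starting point is a theorem of Deuring \cite[Theorem 8.4]{De19}, which builds on \cite{De13}. It states that $L^2$-strong solutions with suitably decaying data satisfy
\begin{equation}\label{old}
|\partial_x^\alpha u(x,t)|\le C\,(|x|\nu(x))^{(-1-|\alpha|/2)(1-\epsilon)}X(t)^\epsilon\qquad(|x|\ge R,\ |\alpha|\le1,\ 0\le\epsilon\le1),
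\end{equation}
where $X(t)\to0$ at an unspecified rate. A rate is obtained in \cite{De19} only if $U=0$ and if $\|\nabla u(t)\|_2$ is assumed to decay algebraically. Even for compactly supported data, the resulting uniform decay is slower than $t^{-1/2}$. For the linear Oseen system it is slower than $t^{-1}$.

Later Deuring \cite{De2} reached the spatial rate $(|x|\nu(x))^{-5/4-|\alpha|/2}$, uniformly in time, by means of a representation formula independent of boundary conditions. Algebraic decay in time is known for small $U$ and small perturbations, on the basis of the $L^q$-$L^r$ estimates of Kobayashi, Shibata \cite{KS} and Enomoto, Shibata \cite{ES}. In that setting Takahashi \cite{Ta} proved
\[
(1+|x|)^p\nu(x)^q|u(x,t)|=o(t^{-1/2+p+q/2})\qquad(p\ge0,\ 0\le q<1/3,\ p+q<1).
\]
Asami \cite{As} treated time-dependent rigid motions with isotropic weights, and Takahashi, Watanabe \cite{TW} extended the unweighted linear estimates to Lipschitz bodies. For large $U$, stability was derived from assumptions on the eigenvalues of the linearization by Sazonov \cite{Sa} and Neustupa \cite{Ne}.

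We will assume only the following condition, made precise in section 5.
\begin{itemize}
\item[(N)] For no $\omega\in\R$ does the problem $i\omega\psi+L\psi+\nabla p=0$, $\dv\psi=0$, $\psi|\partial\Omega=0$ have a solution $\psi\ne0$ with $\psi\in L^6(D)$, $\nabla\psi\in L^2(D)$.
\end{itemize}
Unstable eigenvalues are allowed. The condition holds for $U=0$, whatever $\tau$ and $\Omega$ may be, and for every energy-stable $U$ (Corollary \ref{energy}). Under (N) we show that each $L^2$-strong solution with compactly supported data satisfies
\begin{equation}\label{new}
|u(x,t)|\le C\,(1+t+|x-\tau te_1|^2)^{-3/2}\qquad(|x|\ge R,\ t>0).
\end{equation}
Together with a corresponding bound for the gradient, this gives
\begin{equation}\label{new2}
|\partial_x^\alpha u(x,t)|\le C\,(|x|\nu(x))^{(-3/2-|\alpha|/2)(1-\epsilon)}(1+t)^{(-3/2-|\alpha|/2)\epsilon}
\end{equation}
for $x,\alpha,\epsilon$ as in (\ref{old}). On bounded sets the $L^2$-norm decays like $t^{-3}$ (Corollary \ref{compact}). These rates are optimal: the leading term of $u$ is the Oseen fundamental solution applied to a constant vector, and this vector need not vanish even if $U$, $f$ and $b$ do (Theorem \ref{profile}). For $U=0$ the estimates extend to suitable weak solutions (Corollary \ref{leray}).

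Inequality (\ref{new}) is the endpoint of Theorem \ref{main}, which transfers decay rates from the data to the solution. For the general data of \cite{De19}, that theorem yields (\ref{old}) with an explicit algebraic $X$ (Corollary \ref{general}). The transfer of rates fails whenever (N) fails (Theorem \ref{necessary}), and there are flows for which (N) does fail (Theorem \ref{example}). The force in our counterexample does not have compact support. In the absence of (N), we do not decide whether (\ref{new}) can fail for compactly supported data, nor whether some weaker algebraic rate survives.

The proof uses neither semigroup decay estimates nor resolvent expansions. In sections 3 and 4 we bound the far field by a local norm of $u$, treating the convection terms as a Kato-class perturbation. This technique is known from heat kernel estimates for scalar equations with drift \cite{Zh}, \cite{BJ}. If the local norm decayed too slowly, normalized time translates of $u$ would converge to a nonzero bounded solution of the linearized system on $D\times\R$. Such a reduction to a Liouville theorem is familiar from regularity theory \cite{Si}. Our Liouville theorem, in section 5, adapts Beurling's idea \cite{Be} of extracting a pure frequency from a bounded function. The main results are proved in section 6.

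\section{Notation. Weights, kernels and a cut-off operator.}

We write $g\lesssim h$ if $g\le Ch$, with a constant that may depend on the data and the solution but not on the variables, and $g\approx h$ if also $h\lesssim g$. Pointwise estimates of solutions hold almost everywhere. Put $B_r:=\{|x|<r\}$, $D_r:=D\cap B_r$, $A_r:=\{r<|x|<2r\}$ and $\la g,h\ra:=\int g\cdot h\,dx$. Functions on $D$ are extended by zero. The closures of $C^\infty_{0,\sigma}(D)$, the solenoidal test fields, in $L^2$ and in $H^1$ are $L^2_\sigma(D)$ and $\V$. The Helmholtz projection in $\R^3$ is $P$.

For $X=(x,t)\in\R^3\times[0,\infty)$ define
\[
d(X):=|x-\tau te_1|+t^{1/2},\qquad \rho(X):=1+d(X),\qquad\sigma(x):=(1+|x|\nu(x))^{1/2}.
\]
Convolution in space is denoted by $*$, and $(g\star h)(x,t):=\int_0^t\int g(x-y,t-s)h(y,s)\,dy\,ds$.

We fix $R_0\ge1$ with $\overline\Omega\subset B_{R_0}$. All we need to know about $U$ is
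\begin{equation}\label{U}
U\in L^6(D),\quad\nabla U\in L^2(D),\quad\dv U=0,\quad|\partial^\alpha U|\lesssim\sigma^{-2-|\alpha|}\ \mbox{ on }B_{R_0}^c\ \ (|\alpha|\le1).
\end{equation}
The steady flows of arbitrary size considered in \cite[Theorem 8.2]{De19} have these properties.

\begin{lemma}\label{weights}
Let $j\in\{3,4\}$ and $0\le\gamma\le3$.
\begin{itemize}
\item[(a)] We have $d(X+Y)\le d(X)+d(Y)$, $\ d(x,t)\gtrsim\min\{1,|x|\}$, $\ \sigma(x+y)\lesssim\sigma(x)+\sigma(y)$, and
\[
\rho(x,t)\approx\sigma(x)+\big||x|-\tau t\big|,\qquad\rho(x,t)^{-1}\lesssim(1+|x|)^{1/2}(1+t)^{-1}.
\]
\item[(b)] $\int_0^\infty\rho(x,t)^{-p}dt\approx\sigma(x)^{1-p}$ for $p>1$. The set $\{\sigma\le r\}$ has measure $\lesssim r^4$, so $\sigma^{-1}\in L^p(\R^3)$ for $p>4$. Moreover $\|\sigma^{-2}\|_{L^2(A_r)}\lesssim1$.
\item[(c)] The functions $k_j(x):=\int_0^\infty d(x,t)^{-j}dt$ satisfy $k_j\lesssim|x|^{2-j}\one_{B_1}+\sigma^{1-j}$. In particular $k_3\in L^{7/3}$ and $k_4\in L^{7/5}$. Further, $k_4*\sigma^{-i}\lesssim\sigma^{1-i}$ for $i=2,3$.
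\item[(d)] $\|d(\cdot,t)^{-j}\|_{q'}=Ct^{(3-j)/2-3/(2q)}$ for $1\le q<\infty$.
\item[(e)] $\int_0^t\rho(x,t-s)^{-j}(1+s)^{-\gamma}ds\lesssim\rho(X)^{-\gamma}\big(\sigma(x)^{1-j}+\rho(X)^{3-j}\big)$.
\item[(f)] For $h\ge0$,
\[
\big(d^{-4}\star(h\rho^{-\gamma})\big)(X)\lesssim\rho(X)^{-\gamma}(d^{-4}\star h)(X)+\rho(X)^{-\gamma-1}\int_{\rho(Y)\le\rho(X)}h\rho^{-3}\,dY.
\]
\end{itemize}
\end{lemma}
\pf (a) The first inequality is clear, and the second follows from $|x|\le d+\tau d^2$. Since $|x-\tau te_1|^2=(|x|-\tau t)^2+2\tau t(|x|-x_1)$, we have $\rho^2\approx1+(|x|-\tau t)^2+t\nu$. If $||x|-\tau t|\le|x|/2$, then $t\nu\approx|x|\nu$. Otherwise both quantities are $\lesssim1+(|x|-\tau t)^2$. This proves the formula for $\rho$. It gives $\sigma(x)\approx\rho(x,|x|/\tau)$, hence the inequality for $\sigma$. For the last claim, use $\rho\gtrsim1+t$ if $|x|\le\tau t/2$, and $\rho\gtrsim(1+t)^{1/2}$ otherwise.

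(b) The first claim follows from (a). If $\sigma(x)\le r$, then $|x_1|\le r^2$ and $x_2^2+x_3^2\le2r^2$. Finally $\int_{\partial B_s}\nu^{-2}\le2\pi s$.

(c) We have $d\gtrsim|x|+t^{1/2}$ for $|x|\le1$ and $d\approx\rho$ for $|x|\ge1$, which gives the bound on $k_j$. The singular part of $k_4$ contributes $\lesssim\sigma^{-i}$ to the convolution. In $\int\sigma(x-y)^{-3}\sigma(y)^{-i}dy$, at least one of $\sigma(x-y)$, $\sigma(y)$ exceeds $c\sigma(x)$. Where only one does, we take that factor out of the integral. Where both do, we bound the integrand by $\sigma(x-y)^{-3-i}+\sigma(y)^{-3-i}$. In each case the volume bound in (b) yields $C\sigma(x)^{1-i}$.

(d) follows by scaling.

(e) We have $\rho(X)\le\rho(x,t-s)+C(1+s)$. The times with $C(1+s)\ge\rho(X)/2$ give the first term, by (b). For the others, $\rho(x,t-s)\ge\rho(X)/2$ and $(1+s)^{-\gamma}\lesssim\rho(X)^{3-\gamma}(1+s)^{-3}$.

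(f) Either $\rho(Y)\ge\rho(X)/2$, or $d(X-Y)\ge\rho(X)/2$ and $\rho(Y)^{-\gamma}\le\rho(X)^{3-\gamma}\rho(Y)^{-3}$.\epf

Let $\mathfrak H$ be the heat kernel, $\Gamma(z,t):=\mathfrak H(z,t)\,\mathrm{Id}+\int_t^\infty\nabla^2\mathfrak H(z,s)\,ds$, and
\[
\Lambda(x,t):=\Gamma(x-\tau te_1,t),\qquad \I(a)(t):=\Lambda(t)*a.
\]
Thus $\Lambda(t)$ is the kernel of $Pe^{t(\Delta-\tau\partial_1)}$. The classical estimates of $\Gamma$ (see \cite{So}) read
\begin{equation}\label{kernel}
|\partial_x^\alpha\Lambda|\lesssim d^{-3-|\alpha|}\qquad(\alpha\in\mathbb N_0^3).
\end{equation}

We recall Bogovskii's operator (\cite[section III.3]{Ga}, \cite{GHH}). It is a linear map $\Bo_r:C_0^\infty(A_r)\to C_0^\infty(A_r)^3$ with $\dv\Bo_rg=g$ if $\int g=0$, and
\begin{equation}\label{bog}
\|\nabla^{j+1}\Bo_rg\|_q\lesssim\|\nabla^jg\|_q\quad(j\ge0,\ 1<q<\infty),\qquad\|\Bo_r\dv G\|_2\lesssim\|G\|_2\quad(G\in C_0^\infty(A_r)^3),
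\end{equation}
uniformly in $r$. Take $\chi\in C_0^\infty(B_{3/2})$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_1}$. Put $\chi_r:=\chi(\cdot/r)$ and
\[
Q_r\Phi:=\chi_r\Phi-\Bo_r(\nabla\chi_r\cdot\Phi).
\]
Then $Q_r\Phi=\Phi$ in $B_r$ and $Q_r\Phi=0$ outside $B_{2r}$. If $\Phi$ is solenoidal with zero flux through $\partial B_r$, then $Q_r\Phi$ is solenoidal. For $\Phi\in W^{j,q}$ we have $Q_r\Phi\to\Phi$ in $W^{j,q}$ as $r\to\infty$. By (\ref{bog}), both $Q_r$ and its adjoint $Q_r^*$ are bounded on $L^2$ and on $H^1$.

\section{A representation formula and a local energy estimate for the Oseen system.}

In this section $u$ solves the Oseen system with right-hand side $f-\dv F$ on an interval $(0,T)$, in the following sense. We assume $a\in L^2+L^6$, $u\in L^\infty(0,T;L^2+L^6)$ and $f,F\in L^1(0,T;L^1+L^6)$. The field $u(t)$ is solenoidal in $D$, with zero flux through $\partial B_{R_0}$. With $A:=\Delta+\tau\partial_1$,
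\begin{equation}\label{weak}
\la u(t),\Phi\ra=\la a,\Phi\ra+\int_0^t\big(\la u,A\Phi\ra+\la F,\nabla\Phi\ra+\la f,\Phi\ra\big)\,ds\qquad(\Phi\in C^\infty_{0,\sigma}(D)).
\end{equation}

We pass to a whole-space problem without using the pressure. Fix $r\ge R_0$ and put
\[
Q:=Q_{2r},\qquad v:=P(u-Q^*u),\qquad\widetilde u:=u-Q_ru,\qquad u^{(0)}:=PQ^*\widetilde u.
\]
The field $\widetilde u$ is solenoidal in $\R^3$, and $1-Q^*$ annihilates fields supported in $\overline{B_{2r}}$. Therefore
\begin{equation}\label{uv}
v=\widetilde u-u^{(0)},\qquad\|u^{(0)}(t)\|_2\le\|Q^*\widetilde u(t)\|_2\lesssim\|u(t)\|_{L^2(D_{4r})}.
\end{equation}
For $\Phi\in C^\infty_{0,\sigma}(\R^3)$ we may insert $\Phi-Q\Phi$ into (\ref{weak}). This gives
\begin{equation}\label{veq}
\begin{split}
&\frac{d}{dt}\la v,\Phi\ra=\la v,A\Phi\ra+S_t(\Phi),\\
&S_t(\Phi):=\la u,(QA-AQ)\Phi\ra+\la F,\nabla(\Phi-Q\Phi)\ra+\la f,\Phi-Q\Phi\ra.
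\end{split}
\end{equation}
By approximation, (\ref{veq}) extends to solenoidal $\Phi$ belonging to all $W^{j,q}(\R^3)$, $1<q<\infty$. In particular $\partial_tv-\Delta v+\tau\partial_1v=PS_t$. The distribution $S_t$ vanishes in $B_{2r}$. It equals $f-\dv F+\ell_t$, where
\[
\ell_t(\Phi):=\la u,(QA-AQ)\Phi\ra-\la F,\nabla Q\Phi\ra-\la f,Q\Phi\ra.
\]
By (\ref{bog}) and Sobolev's inequality,
\begin{equation}\label{ell}
|\ell_t(\Phi)|\lesssim\big\||u(t)|+|F(t)|+|f(t)|\big\|_{L^1(D_{4r})}\|\Phi\|_{C^2(\overline{B_{4r}})}.
\end{equation}

\begin{lemma}\label{rep}
Take $r=R_0$ and put $m_0(t):=\|u(t)\|_{L^2(D_{4R_0})}$. For $|x|\ge5R_0$,
\begin{equation}\label{repf}
u(t)=u^{(0)}(t)+\Lambda(t)*(a-Q^*a)+\int_0^t\Lambda(t-s)*(f-\dv F+\ell_s)\,ds,
\end{equation}
and $|\partial_x^\alpha u^{(0)}|\lesssim|x|^{-3-|\alpha|}m_0(t)$. If $j=0$, or if $j=1$ and $F=0$, then for these $x$
\begin{equation}\label{repi}
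\begin{split}
|\nabla^ju|\lesssim{}&|\nabla^j\I(a)|+d^{-3-j}\star|f|+d^{-4}\star|F|+\rho^{-3-j}\|a\|_{L^2(D_{4R_0})}+|x|^{-3-j}m_0(t)\\
&+\int_0^t\rho(x,t-s)^{-3-j}\big(m_0(s)+\|F(s)\|_{L^1(D_{4R_0})}\big)\,ds,
\end{split}
\end{equation}
with a constant depending only on $\tau$ and $R_0$.
\end{lemma}
\pf Testing (\ref{veq}) with $e^{(t-s)A}P\varphi$, $\varphi\in C_0^\infty(\R^3)^3$, yields Duhamel's formula for $v$. With (\ref{uv}) this is (\ref{repf}). Outside $\overline{B_{4R_0}}$, the field $u^{(0)}$ is the convolution of $Q^*\widetilde u$ with $\nabla^2(4\pi|\cdot|)^{-1}$, which gives its bound. Now (\ref{repi}) follows from (\ref{kernel}) and (\ref{ell}), since $d(x-y,t)\approx\rho(x,t)$ for $|x|\ge5R_0$, $|y|\le4R_0$.\epf

We measure boundary data by
\[
[b]_t:=\inf\big(\|\widetilde b\|_{L^\infty(t,t+2;L^2)}+\|\nabla\widetilde b\|_{L^2(t,t+2;L^2)}+\|\partial_t\widetilde b\|_{L^2(t,t+2;\V')}\big),
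\]
where the infimum is over all solenoidal fields $\widetilde b$ on $D\times(t,t+2)$ with trace $b$.

\begin{lemma}\label{local}
Let $J=(0,2)$ and $r\ge R_0$. Suppose in addition that $u\in L^\infty(J;L^2(D))\cap L^2(J;H^1(D))$ has trace $b$, and that $|F|\le V|u|$ with $\|V\|_{L^4(J;L^6)}\le c$. Put
\[
\begin{split}
E:={}&\|u\|_{L^2(D_{4r}\times J)}+\|F\|_{L^2((B_{4r}\setminus B_r)\times J)}+\int_J\int_{|y|>r}\Big(\frac{|F|}{|y|^4}+\frac{|f|}{|y|^3}\Big)dy\,ds\\
&+\|f\|_{L^2(J;L^{6/5}(D_{4r}))}+[b]_0.
\end{split}
\]
Then, with $C$ depending only on $\Omega,\tau,r,c$,
\[
\|u\|_{L^\infty(1,2;L^2(D_r))}+\|\nabla u\|_{L^2(D_r\times(1,2))}\le CE.
\]
A sequence of such solutions with $c$ and $E$ bounded and $[b]_0\to0$ is relatively compact in $L^2(D_r\times(1,2))$.
\end{lemma}
\pf In $B_{2r}$ the field $v(t)$ is the gradient of a harmonic function, and $\|v(t)\|_{L^2(B_{2r})}\lesssim\|u(t)\|_{L^2(D_{4r})}$ by (\ref{uv}). So all its spatial derivatives on $B_{3r/2}$ obey the same bound. For $x\in B_{3r/2}$, the value $PS_t(x)$ is obtained by applying $S_t$ to $\nabla^2(4\pi|x-\cdot|)^{-1}$. Hence
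\[
|PS_t(x)|\lesssim\|u(t)\|_{L^2(D_{4r})}+\int_{|y|>r}\big(|y|^{-4}|F|+|y|^{-3}|f|\big)\,dy.
\]
The equation for $v$ now gives $\|(\partial_t-\Delta)Q_rv\|_{L^1(J;L^2)}\lesssim E$.

Put $W:=u-v+Q_rv$ in $D$. This field is solenoidal, lies in $L^2(J;H^1(D))$, and equals $u$ in $D_r$. By (\ref{uv}), $\|W\|_{L^2(D\times J)}\lesssim E$. For $\Phi\in C^\infty_{0,\sigma}(D)$ we have $\la W,\Phi\ra=\la u,Q\Phi\ra+\la Q_rv,\Phi\ra$. So (\ref{weak}) yields
\[
\frac d{dt}\la W,\Phi\ra+\la\nabla W,\nabla\Phi\ra=\la u,(AQ-Q\Delta)\Phi\ra+\la F,\nabla Q\Phi\ra+\la f,Q\Phi\ra+\la(\partial_t-\Delta)Q_rv,\Phi\ra.
\]
Since $\nabla\chi_{2r}\cdot\Delta\Phi=\dv(\nabla\chi_{2r}\times\curl\Phi)$, the estimates (\ref{bog}) give $\|(AQ-Q\Delta)\Phi\|_2\lesssim\|\Phi\|_{H^1}$.

Choose an extension $\widetilde b$ with norm at most $2[b]_0$, and put $Z:=W-\widetilde b\in L^2(J;\V)$. Then
\[
\frac d{dt}\la Z,\Phi\ra+\la\nabla Z,\nabla\Phi\ra=\la\one_{D_r}F,\nabla\Phi\ra+\la g_1+g_2,\Phi\ra,\qquad\|g_1\|_{L^2(J;\V')}+\|g_2\|_{L^1(J;L^2)}\lesssim E.
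\]
Here $\|F\|_{L^2(D_r)}\lesssim\|V\|_6\big(\|Z\|_2^{1/2}\|\nabla Z\|_2^{1/2}+\|\widetilde b\|_3\big)$ and $\|\widetilde b\|_{L^4(J;L^3)}\lesssim E$. Testing with $Z$, we get
\[
\frac d{dt}\|Z\|_2^2+\|\nabla Z\|_2^2\lesssim(1+\|V\|_6^4)\|Z\|_2^2+\|V\|_6^2\|\widetilde b\|_3^2+\|g_1\|_{\V'}^2+\|g_2\|_2\|Z\|_2.
\]
We apply Gronwall's inequality, starting from a time $t_0\in(0,1)$ with $\|Z(t_0)\|_2\lesssim E$. This proves the estimate.

It also bounds $Z$ in $L^2(1,2;\V)$ and $\partial_tZ$ in $L^1(1,2;\V')$. Thus $Z(\cdot+h)-Z$ is $O(h^{1/2})$ in $L^2(1,2-h;\V')$, and so $O(h^{1/4})$ in $L^2(1,2-h;L^2)$. The Kolmogorov--Riesz criterion gives the compactness.\epf

\section{Decay far from the body in terms of a local norm.}

Let $a\in L^2_\sigma(D)$, $f\in L^1_{loc}([0,\infty);L^1+L^6)$, and let $b(t)$ have zero flux through $\partial\Omega$. We call $u$ an \emph{admissible solution} of (\ref{NS}), (\ref{BC}) if it is solenoidal, has trace $b$, satisfies (\ref{weak}) with
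\[
F:=\tau(U\otimes u+u\otimes U+u\otimes u),
\]
and if, for some $R_*$,
\begin{equation}\label{class}
u\in L^\infty(0,\infty;L^2(D)),\quad\nabla u\in L^2(D\times(0,\infty)),\quad\one_{\{|x|+t>R_*\}}u\in L^5(0,\infty;L^6(D)).
\end{equation}
Since $\|u(t)\|_6\lesssim\|\nabla u(t)\|_2$ (\cite[Theorem 2.2]{De19}), we have $u\in L^2(0,\infty;L^6)$. For the same reason every $L^2$-strong solution is admissible. We fix an admissible solution. Condition (N) is not used in this section.

Decay will be described by a weight $w_0$ of one of the forms
\begin{equation}\label{w0}
w_0=\rho^{-\kappa}\quad(0<\kappa\le3),\qquad\qquad w_0=(1+t)^{-\kappa}\quad(0<\kappa\le1).
\end{equation}
For gradients we use $w_1:=w_0$. In the first case we also allow $w_1:=w_0(\rho^{-1}+\sigma^{-2})$. Then
\begin{equation}\label{wprop}
w_0\lesssim\frac{(1+|x|)^{3/2}}{(1+t)^{\kappa}},\qquad\rho^{-3-j}+\int_0^t\rho(x,t-s)^{-3-j}(1+s)^{-\kappa}ds\lesssim w_j\quad(j=0,1).
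\end{equation}
For the first family this follows from Lemma \ref{weights}(a),(e). For the second, split the integral at $t/2$ and use Lemma \ref{weights}(b) and $\rho\gtrsim(1+t)^{1/2}$.

Put $V:=\sigma^{-2}+|u|$, $\ V_R:=\one_{B_R^c}V$ and $K_Rh:=d^{-4}\star(V_Rh)$, for $R\ge R_*+R_0$.

\begin{lemma}\label{kato}
There are numbers $\varepsilon(R)$, tending to $0$ as $R\to\infty$, such that $K_Rg\le\varepsilon(R)g$ for $g=w_0$, for $g=w_1$, and for
\[
g(x,t)=\one_{\{t>s_0\}}\rho(x,t-s_0)^{-\gamma}\qquad(s_0\in\R,\ 0\le\gamma\le4).
\]
Moreover $d^{-4}\star(\sigma^{-3}w_0)\lesssim w_1$.
\end{lemma}
\pf Let
\[
\varepsilon_0(R):=\sup_{(x,t)\in\R^4}\int_0^\infty\!\!\int\big(|x-y-\tau(t-s)e_1|+|t-s|^{1/2}\big)^{-4}V_R(y,s)\,dy\,ds.
\]
The term $\sigma^{-2}$ contributes at most $2\|k_4\|_{7/5}\|\sigma^{-2}\|_{L^{7/2}(B_R^c)}$. By Lemma \ref{weights}(d), the term $|u|$ contributes at most
\[
C\int_0^\infty|t-s|^{-3/4}\|u(s)\|_{L^6(B_R^c)}ds\lesssim\|u\|_{L^5(0,\infty;L^6(B_R^c))}+\|u\|_{L^2(0,\infty;L^6(B_R^c))}.
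\]
So $\varepsilon_0(R)\to0$. Put $X=(x,t-s_0)$ and $Y=(y,s-s_0)$, with $s_0<s<t$. Either $\rho(Y)\ge\rho(X)/2$, or $d(X-Y)\ge\rho(X)/2\ge\rho(Y)$. In both cases
\[
d(X-Y)^{-4}\rho(Y)^{-\gamma}\le16\,\rho(X)^{-\gamma}\big(d(X-Y)^{-4}+d(Y)^{-4}\big).
\]
This settles the translates of $\rho^{-\gamma}$. Taking $\gamma=3$ and integrating over $s_0\in\R$, we also get $K_R\sigma^{-2}\lesssim\varepsilon_0(R)\sigma^{-2}$.

Now Lemma \ref{weights}(f) gives
\[
K_R(\rho^{-\kappa}\sigma^{-2})\lesssim\varepsilon_0(R)\rho^{-\kappa}\sigma^{-2}+\rho^{-\kappa-1}\iint V_R\,\sigma^{-2}\rho^{-3}\,dy\,ds.
\]
We integrate first in $s$, using Lemma \ref{weights}(b) and the inequalities of H\"older and Minkowski. The double integral is then bounded by a constant times
\[
\int_{B_R^c}\sigma^{-6}\,dy+\|\sigma^{-9/2}\|_{L^{6/5}(B_R^c)}\|u\|_{L^2(0,\infty;L^6)},
\]
which tends to $0$. This settles $w_1=\rho^{-\kappa-1}+\rho^{-\kappa}\sigma^{-2}$.

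Let $g=(1+t)^{-\kappa}$, $\kappa\le1$. The case $t\le2$, and the times $s\ge t/2$, contribute $\lesssim\varepsilon_0(R)g$. For $t>2$ and $s<t/2$, use Lemma \ref{weights}(d) with $q=5/2$. It gives the bound
\[
Ct^{-11/10}\int_0^{t/2}\|V_R(s)\|_{5/2}(1+s)^{-\kappa}ds\lesssim g\int_0^\infty\|V_R(s)\|_{5/2}(1+s)^{-11/10}ds.
\]
The last integral tends to $0$ by dominated convergence.

The same arguments with $\sigma^{-2}$ in place of $V_R$ give $d^{-4}\star(\sigma^{-3}w_0)\lesssim w_0$. For the other choice of $w_1$, apply Lemma \ref{weights}(f) with $h=\sigma^{-3}$, and then (b) and (c).\epf

\begin{lemma}\label{compare}
Let $c>0$, and let $R$ be large enough, depending on $c$. Let $g$ be a sum or integral of nonnegative multiples of the functions in Lemma \ref{kato}. Suppose $h\ge0$ belongs to $L^2(D\times(0,T))$ for all $T$, and $h\le g+c\,d^{-4}\star(Vh)$ for $|x|\ge R$. Then
\[
h\lesssim g+\int_0^t\rho(x,t-s)^{-4}\|h(s)\|_{L^2(D_{R+1})}ds\qquad\mbox{for }|x|\ge R+1.
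\]
\end{lemma}
\pf Denote the right-hand side by $G$, and put $\delta(x):=\min\{1,(|x|-R)_+\}$. If $\delta(y)<\delta(x)/2$, then $|y|<R+1$ and $|x-y|>\delta(x)/2$. Lemma \ref{weights}(a) then gives $d(x-y,s)\gtrsim\delta(x)\rho(x,s)$. For all other $y$ we have $\delta(x)^4\le16\delta(y)^4$. Since $V(s)$ is bounded in $L^2(D_{R+1})$, we obtain
\begin{equation}\label{delta}
\delta^4h\le C(R)\,G+16c\,K_R(\delta^4h).
\end{equation}
Take $R$ so large that $16c\,\varepsilon(R)\le1/2$. Iteration gives $\delta^4h\le2C(R)G+(16cK_R)^n(\delta^4h)$.

By Young's inequality, $\|K_Rh(t)\|_2\lesssim\int_0^t(t-s)^{-3/4}\|V_R(s)\|_6\|h(s)\|_2\,ds$. So with respect to the norm $\|e^{-\lambda t}h\|_{L^2(\R^3\times(0,T))}$, the operator $K_R$ has norm at most
\[
C\|t^{-3/4}e^{-\lambda t}\|_{L^{5/4}(0,\infty)}\|V_R\|_{L^5(0,T;L^6)}.
\]
This is arbitrarily small for large $\lambda$. Hence the remainder tends to $0$ in $L^2(\R^3\times(0,T))$ as $n\to\infty$.\epf

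\begin{corollary}\label{far}
Suppose $|\I(a)|+d^{-3}\star|f|\lesssim w_0$ for large $|x|$. Then there is $R_1\ge R_0$ such that, with $m(t):=\|u\|_{L^\infty(t,t+1;L^2(D_{R_1}))}$,
\begin{equation}\label{farf}
|u(x,t)|\lesssim w_0(x,t)+\int_0^t\rho(x,t-s)^{-3}m(s)\,ds\qquad(|x|\ge R_1,\ t>0).
\end{equation}
\end{corollary}
\pf We use (\ref{repi}) with $j=0$. Here $|F|\lesssim V|u|$ outside $B_{R_0}$, and $\|F\|_{L^1(D_{4R_0})}\lesssim m_0$. The term $|x|^{-3}m_0(t)$ is $\lesssim\rho^{-3}$ for $t\le1$, and $\lesssim\int_{t-1}^t\rho(x,t-s)^{-3}m(s)\,ds$ for $t>1$. Now apply Lemma \ref{compare} to $h=|u|$ and put $R_1:=R+1$.\epf

\section{Neutral modes. A Liouville theorem for the linearized system.}

Fields may be complex-valued in this section. A \emph{neutral mode} is a solenoidal field $\psi\ne0$ with $\psi\in L^6(D)$, $\nabla\psi\in L^2(D)$ and $\psi|\partial\Omega=0$, such that $i\omega\psi+L\psi$ annihilates $C^\infty_{0,\sigma}(D)$ for some $\omega\in\R$. Condition (N) means that there is none.

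We will use the interior $L^q$-estimates for the stationary Stokes system, in the form that does not involve the pressure \cite[section IV.4]{Ga}. By (\ref{U}), they show that a solenoidal $H^1_{loc}$-solution of $i\omega\psi+L\psi+\nabla p=g$ satisfies
\begin{equation}\label{interior}
|\nabla\psi(x)|\le C(\omega,\tau,U)\sup_{|y-x|<1}(|\psi(y)|+|g(y)|)\qquad(|x|\ge R_0+1).
\end{equation}

For $R\ge R_0$, let $\mathcal Z_R$ be the set of solenoidal weak solutions of
\[
\partial_tz+Lz+\nabla\pi=0\ \mbox{ in }D\times\R,\qquad z|\partial\Omega=0,
\]
with the following properties. For each $r$, the norms of $z$ in $L^\infty(t,t+1;L^2(D_r))$ and $L^2(t,t+1;H^1(D_r))$ are bounded uniformly in $t$. In addition, $z^*:=\esssup_t|z(\cdot,t)|$ belongs to $L^6(B_R^c)$.

\begin{lemma}\label{entire}
There is $R_2$ such that for $R\ge R_2$ and $z\in\mathcal Z_R$,
\[
z^*(x)\le C\,\sigma(x)^{-2}\|z\|_{L^\infty(\R;L^2(D_{R+1}))}\qquad(|x|\ge R+1),
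\]
with $C$ independent of $z$.
\end{lemma}
\pf Call the last norm $N$. Apply (\ref{repi}) with $F=\tau(U\otimes z+z\otimes U)$ and with an initial time tending to $-\infty$. The initial terms disappear because $z(t)$ is bounded in $L^2+L^6$. Split the convolution as in the proof of (\ref{delta}), and take the supremum over $t$. We find
\[
\delta^4z^*\le C(R)N\sigma^{-2}+K(\delta^4z^*),\qquad Kh:=c\,k_4*(\one_{B_R^c}\sigma^{-2}h),
\]
with $c$ independent of $R$. The norm of $K$ on $L^6$ is at most $c\|k_4\|_{7/5}\|\sigma^{-2}\|_{L^{7/2}(B_R^c)}$. Also $K\sigma^{-2}\lesssim R^{-1/2}k_4*\sigma^{-3}\lesssim R^{-1/2}\sigma^{-2}$. For large $R$ the claim follows by iteration.\epf

\begin{theorem}\label{liouville}
If (N) holds, then $\mathcal Z_R=\{0\}$ for every $R$.
\end{theorem}
\pf We may assume $R\ge R_2$. Let $0\ne z\in\mathcal Z_R$, and let $\omega$ lie in the support of its Fourier transform in time. For each $\epsilon\in(0,1)$ there is a Schwartz function with spectrum in $(\omega-\epsilon,\omega+\epsilon)$ whose time convolution $z_\epsilon$ with $z$ is not zero. Then $z_\epsilon\in\mathcal Z_R$, and $z_\epsilon$ is smooth in $t$. By Lemma \ref{entire}, after multiplying by a constant and translating in time,
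\[
\sup_t\|z_\epsilon(t)\|_{L^2(D_{R+1})}=1,\qquad\|z_\epsilon(0)\|_{L^2(D_{R+1})}\ge1/2,\qquad|z_\epsilon|\le C\sigma^{-2}\ \mbox{ on }B_{R+1}^c.
\]
Here and below $C$ is independent of $\epsilon$. The field $\psi_\epsilon:=z_\epsilon(0)$ solves
\[
i\omega\psi_\epsilon+L\psi_\epsilon+\nabla p_\epsilon=g_\epsilon:=(i\omega z_\epsilon-\partial_tz_\epsilon)(0).
\]
Bernstein's inequality, applied to $e^{-i\omega t}z_\epsilon$, gives $\|g_\epsilon\|_{L^2(D_{R+1})}\le C\epsilon$ and $|g_\epsilon|\le C\epsilon\sigma^{-2}$ on $B_{R+1}^c$. By (\ref{interior}), $|\nabla\psi_\epsilon|\le C\sigma^{-2}$ on $B_{R+2}^c$.

Test the equation with $Q_r\overline{\psi_\epsilon}$, $r\ge R+2$, and take real parts. We write the terms containing $U$ in divergence form, and use $2\re\int\chi_r\partial_1\psi_\epsilon\cdot\overline{\psi_\epsilon}=-\int\partial_1\chi_r|\psi_\epsilon|^2$. All integrals over $A_r$ are bounded uniformly in $r$, by Lemma \ref{weights}(b). Therefore
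\[
\|\nabla\psi_\epsilon\|^2_{L^2(D_r)}\le C+C\big\||U||\psi_\epsilon|\big\|_2^2+C(r)\epsilon\le C+C\|\nabla\psi_\epsilon\|_{L^2(D_{R+1})}+C(r)\epsilon.
\]
In the last step we used $U\in L^6$ and interpolated the $L^3(D_{R+1})$-norm of $\psi_\epsilon$.

So along a sequence $\epsilon\to0$, the fields $\psi_\epsilon$ converge weakly in $H^1(D_r)$ and strongly in $L^2(D_r)$, for every $r$. The limit $\psi$ satisfies $\nabla\psi\in L^2(D)$, $\ |\psi|\le C\sigma^{-2}$ on $B_{R+1}^c$, and $\|\psi\|_{L^2(D_{R+1})}\ge1/2$. It is a neutral mode, contrary to (N).\epf

Next we approximate neutral modes by fields of bounded support.

\begin{lemma}\label{approx}
Let $\psi$ be a neutral mode with frequency $\omega$. Then $|\psi|+|\nabla\psi|\lesssim\sigma^{-2}$ for large $|x|$. Its pressure $p$ can be normalized so that
\[
g_r:=(i\omega+L)Q_r\psi+\nabla(\chi_rp)\longrightarrow0\quad\mbox{in }L^{7/4}(D)\quad(r\to\infty).
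\]
\end{lemma}
\pf The decay follows from Lemma \ref{entire}, applied to $e^{i\omega t}\psi$, and from (\ref{interior}). Fix a large $r_0$, and put $\psi':=\psi-Q_{r_0}\psi$, $\ p':=(1-\chi_{r_0})p$. Then $(i\omega-\Delta+\tau\partial_1)\psi'+\nabla p'=g$ in $\R^3$. Here $g\in L^q$ for all $q\in(1,\infty)$, by interior regularity and because $|g|\lesssim\sigma^{-4}$ for large $|x|$.

The field $(i\omega-\Delta+\tau\partial_1)\psi'-Pg$ is solenoidal, curl-free and in $W^{-2,6}$, hence zero. So $\nabla p'\in L^{3/2}$, and we may normalize $p$ to lie in $L^3$ near infinity. If $\omega\ne0$, the symbol $(i\omega+|\xi|^2+i\tau\xi_1)^{-1}$ is a Mikhlin multiplier, so $\psi'\in L^{7/4}$.

The field $g_r$ is supported in $\overline{A_r}$. By (\ref{U}) and (\ref{bog}),
\[
\|g_r\|_{7/4}\lesssim r^{-1}\big\||\psi|+|\nabla\psi|+|p|\big\|_{L^{7/4}(A_r)}+|\omega|\,\|\psi\|_{L^{7/4}(A_r)}.
\]
The first term is $O(r^{-2/7})$, since $\psi,\nabla\psi,p$ lie in $L^3$ near infinity. The second tends to $0$.\epf

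\begin{corollary}\label{energy}
Suppose $\|\nabla\varphi\|_2^2+\tau\la(\varphi\cdot\nabla)U,\varphi\ra>0$ for all real solenoidal $\varphi\ne0$ with $\varphi\in L^6(D)$, $\nabla\varphi\in L^2(D)$, $\varphi|\partial\Omega=0$. Then (N) holds. In particular (N) holds for $U=0$.
\end{corollary}
\pf A neutral mode $\psi$ belongs to $L^{7/3}$, so $\la g_r,Q_r\overline\psi\ra\to0$. Since $\nabla U\in L^{3/2}$, the real part of this relation gives $\|\nabla\psi\|_2^2+\tau\re\la(\psi\cdot\nabla)U,\overline\psi\ra=0$. This contradicts the hypothesis for the real or the imaginary part of $\psi$.\epf

The next construction starts from Yudovich's example \cite{Yu} of an unstable swirl in a closed container. We connect the container to the exterior by a thin slit.

\begin{theorem}\label{example}
For every $\tau>0$ there are a body $\Omega$ with connected Lipschitz boundary and a field $U\in C^\infty_{0,\sigma}(\R^3)$ for which (N) fails.
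\end{theorem}
For such $U$, the field $e_1+U$ is a steady flow past $\Omega$, with a smooth force of compact support and boundary data of zero flux.

\medskip
\pf Use cylindrical coordinates $(x_1,\varrho,\theta)$, and let $\mathcal T:=\{x_1^2+(\varrho-2)^2<1\}$. For $s>0$ choose $U_0\in C^\infty_{0,\sigma}(\R^3)$ with $U_0=-e_1+s\varrho^{-3}e_\theta$ in $\mathcal T$. For axisymmetric $\psi$ we have in $\mathcal T$
\[
\partial_1\psi+(U_0\cdot\nabla)\psi+(\psi\cdot\nabla)U_0=-2s\varrho^{-4}(\psi_\theta e_\varrho+\psi_\varrho e_\theta).
\]
So on axisymmetric solenoidal fields in $H^1_0(\mathcal T)$ the linearization is symmetric, with quadratic form $\|\nabla\psi\|_2^2-4s\tau\int\varrho^{-4}\psi_\varrho\psi_\theta$. Fix $s$ so large that this form takes a negative value, which is seen by choosing $\psi_\theta=\psi_\varrho\not\equiv0$. Minimizing under $\|\psi\|_2=1$ gives an eigenfunction $\psi_0$ with eigenvalue $-\lambda_0<0$. By averaging over rotations, its equation holds for all solenoidal test fields in $\mathcal T$.

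For $0<\epsilon<1/2$ let $\Omega_\epsilon$ be $B_4$ minus the closure of $\mathcal T\cup\{|x_1|<\epsilon,\ \varrho>2\}$. Its boundary is connected and Lipschitz. Let $\V_\epsilon$ consist of the solenoidal $H^1(\R^3)$-fields vanishing on $\Omega_\epsilon$. As $\epsilon\downarrow0$ these spaces decrease to the space $\V_0$ of those vanishing on $B_4\setminus\mathcal T$. For $\re\lambda>0$, $\epsilon\ge0$ and $h\in H^1(\R^3)$, define $z=T_\epsilon(\lambda)h\in\V_\epsilon$ by
\[
\lambda\la z,\Phi\ra+\la\nabla z,\nabla\Phi\ra+\tau\la\partial_1z,\Phi\ra=\tau\la U_0\otimes h+h\otimes U_0,\nabla\Phi\ra\qquad(\Phi\in\V_\epsilon).
\]
The left-hand side is coercive, and the right-hand side depends compactly on $h$. So $T_\epsilon(\lambda)$ is compact on $H^1$ and holomorphic in $\lambda$. For a fixed right-hand side the solutions converge weakly as $\epsilon\downarrow0$, and by coercivity strongly. Hence $T_\epsilon(\lambda)\to T_0(\lambda)$ in norm, locally uniformly in $\lambda$.

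The operator $1-T_0(\lambda)$ is invertible for large real $\lambda$, and $\psi_0$ lies in the kernel of $1-T_0(\lambda_0)$. By the analytic Fredholm theorem, $\lambda_0$ is an isolated singular point. Such a point persists under small perturbations: otherwise the maximum principle on a small disc would bound the perturbed inverses at $\lambda_0$. So we can fix $\epsilon>0$ such that $1$ belongs to
\[
\Theta:=\{\vartheta\in[0,1]:\ 1-\vartheta T_\epsilon(\lambda)\mbox{ is not invertible for some }\lambda\mbox{ with }\re\lambda>0\}.
\]
By the same argument $\Theta$ is relatively open. Since $0\notin\Theta$, also $\vartheta_*:=\inf\Theta\notin\Theta$.

Take $\vartheta_n\in\Theta$ with $\vartheta_n\to\vartheta_*$, with corresponding numbers $\lambda_n$ and kernel elements $\psi_n$. Normalize $\|\psi_n\|_{L^2(B)}=1$ for a ball $B$ containing the support of $U_0$. Testing with $\overline{\psi_n}$ gives
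\[
\re\lambda_n\|\psi_n\|_2^2+\|\nabla\psi_n\|_2^2\le C,\qquad|\lambda_n|\,\|\psi_n\|_2^2\le C(1+\|\psi_n\|_2).
\]
As $\|\psi_n\|_2\ge1$, the sequence $(\lambda_n)$ is bounded. A subsequence converges to a solution $(\lambda,\psi)$ of the eigenvalue problem for $U:=\vartheta_*U_0$, with $0\ne\psi\in L^6$, $\nabla\psi\in L^2$ and $\re\lambda\ge0$. If $\re\lambda>0$, then $\psi\in L^2$ and $\vartheta_*\in\Theta$, which is false. So $\psi$ is a neutral mode outside $\Omega_\epsilon$.\epf

\section{Main results.}

We first list the assumptions on the data. Let $w_0,w_1,\kappa$ be as in (\ref{w0}) and the lines following it. Suppose that
\begin{align}
&|\I(a)|+d^{-3}\star|f|\lesssim w_0&&\mbox{for large }|x|\mbox{ and all }t>0,\label{A0}\\
&\|f\|_{L^2(t,t+2;L^{6/5}(D_r))}+[b]_t\le C(r)(1+t)^{-\kappa}&&\mbox{for large }t\mbox{ and each }r\ge R_0.\label{A1}
\end{align}
For the gradient we also need
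\begin{equation}\label{A2}
|\nabla\I(a)|+d^{-4}\star|f|\lesssim w_1\qquad\mbox{for large }|x|\mbox{ and all }t>0.
\end{equation}
By (\ref{kernel}), the left-hand sides of (\ref{A0}) and (\ref{A2}) are the natural majorants of the linear whole-space flow generated by $a$ and $f$.

\begin{theorem}\label{main}
Let $U$ satisfy (\ref{U}) and (N). Let $u$ be an admissible solution of (\ref{NS}), (\ref{BC}), for example an $L^2$-strong one, and assume (\ref{A0}), (\ref{A1}). Then there is $R$ such that
\begin{equation}\label{res}
|u(x,t)|\lesssim w_0(x,t)\qquad(|x|\ge R,\ t>0),
\end{equation}
and for every $r\ge R_0$ and $t>0$,
\begin{equation}\label{resloc}
\|u\|_{L^\infty(t,t+1;L^2(D_r))}+\|\nabla u\|_{L^2(D_r\times(t,t+1))}\le C(r)(1+t)^{-\kappa}.
\end{equation}
If (\ref{A2}) holds too, then $R$ can be chosen so that $|\nabla u|\lesssim w_1$ for $|x|\ge R$, $t>0$.
\end{theorem}
\pf Take $R_1$ and the bounded function $m$ from Corollary \ref{far}. The main point is to show
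\begin{equation}\label{mdecay}
m(t)\lesssim(1+t)^{-\kappa}.
\end{equation}

\emph{Step 1: normalization.} Put $p_n(t):=(1+t)^{-\kappa}+1/n$ and $N_n:=\sup_{t>0}m(t)/p_n(t)<\infty$. Suppose (\ref{mdecay}) is false. Then $N_n\to\infty$. Choose $t_n$ with
\[
m(t_n)\ge\mu_n/2,\qquad\mu_n:=N_np_n(t_n).
\]
Since $m$ is bounded, $t_n\to\infty$. Define $u_n(t):=u(t_n+t)/\mu_n$ and $F_n(t):=F(t_n+t)/\mu_n$.

By (\ref{farf}), (\ref{wprop}) and Lemma \ref{weights}(b), we have $|u|\lesssim N_n(w_0+1/n)\lesssim N_n|x|^{3/2}p_n(t)$ for $|x|\ge R_1$. Moreover $p_n(t_n+t)/p_n(t_n)\to1$ locally uniformly. Let $J\subset\R$ be any interval of length $2$. For $n\ge n(J)$ we then have
\begin{equation}\label{un}
\|u_n(t)\|_{L^2(D_{R_1})}\le2,\qquad|u_n(x,t)|\le C|x|^{3/2}\qquad(t\in J,\ |x|\ge R_1),
\end{equation}
with $C$ independent of $J$ and $n$.

\emph{Step 2: compactness.} We apply Lemma \ref{local} to $u_n$ on $J$, with $r\ge R_1$. We have $|F_n|\le V^{(n)}|u_n|$, where $V^{(n)}:=\tau(2|U|+|u(t_n+\cdot)|)$. By (\ref{U}) and (\ref{class}), $V^{(n)}$ is bounded in $L^4(J;L^3\cap L^6)$. So (\ref{un}) gives
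\begin{equation}\label{tail}
\begin{split}
&\|F_n\|_{L^2((B_{4r}\setminus B_r)\times J)}\le C(r)\|u_n\|_{L^4((B_{4r}\setminus B_r)\times J)}\le C(r),\\
&\int_J\int_{|y|>l}|y|^{-4}|F_n|\,dy\,ds\lesssim\big\||y|^{-5/2}\big\|_{L^{3/2}(B_l^c)}\lesssim l^{-1/2}\qquad(l\ge R_1).
\end{split}
\end{equation}
Evaluating (\ref{A0}) at a fixed point $x$ and at time $t+2$ shows that $\int_t^{t+2}\int_{|y|>r}|y|^{-3}|f|\lesssim(1+t)^{-\kappa}$. With (\ref{A1}), the normalized data therefore contribute $O(1/N_n)$ to $E$.

By Lemma \ref{local}, a subsequence of $(u_n)$ converges to a field $z$, strongly in $L^2(D_r\times J)$ and weakly in $L^2(J;H^1(D_r))$, for all $r$ and $J$. The bounds on $z$ do not depend on $J$, and $z|\partial\Omega=0$. Since $u(t_n+\cdot)\to0$ in $L^2(J;L^6)$, the term $u(t_n+\cdot)\otimes u_n$ disappears in the limit. Thus $\partial_tz+Lz+\nabla\pi=0$ in $D\times\R$.

\emph{Step 3: the limit decays in space.} Fix $(x,t)$ with $|x|\ge R_1$. Evaluate (\ref{farf}) at $(x,t_n+t)$ and divide by $\mu_n$. The term $w_0$ contributes $O(1/N_n)$. The integral over $s\ge t_n/2$ contributes at most $C\sigma(x)^{-2}$, with $C$ independent of $(x,t)$.

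For $s<t_n/2$ and large $n$ we have $\rho(x,t_n+t-s)\gtrsim t_n$. Since $\kappa\le3$, we also have
\[
\frac{m(s)}{\mu_n}\le\frac{p_n(s)}{p_n(t_n)}\le\Big(\frac{1+t_n}{1+s}\Big)^3\qquad\mbox{and}\qquad\frac{m(s)}{\mu_n}\lesssim\frac{t_n^3}{N_n}.
\]
So the remaining integral contributes at most $C\int_0^\infty\min\{(1+s)^{-3},1/N_n\}\,ds$, which tends to $0$. Hence $|z|\le C\sigma^{-2}$ for $|x|\ge R_1$. Thus $z\in\mathcal Z_{R_1}$, and Theorem \ref{liouville} yields $z=0$.

\emph{Step 4: contradiction.} Take $J=(-1,1)$ and $r=R_1$. We now know that $u_n\to0$ in $L^2(D_l\times J)$ for every $l$. By (\ref{un}) and (\ref{tail}), every term of $E$ tends to $0$. Lemma \ref{local} gives $m(t_n)/\mu_n\to0$, contrary to the choice of $t_n$. This proves (\ref{mdecay}).

Inequality (\ref{res}) follows from (\ref{farf}) and (\ref{wprop}). In particular $|u|\lesssim|x|^{3/2}(1+t)^{-\kappa}$ for $|x|\ge R_1$. Estimating $E$ as in Step 2, we obtain (\ref{resloc}) for large $t$. For bounded $t$ it follows from (\ref{class}).

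\emph{Step 5: the gradient.} Apply (\ref{repi}) with $j=1$ and with $(f-\dv F,0)$ in place of $(f,F)$. We have $\|\dv F\|_{L^1(D_{R_1})}\lesssim\|u\|_{H^1(D_{R_1})}$, and $|\dv F|\lesssim V|\nabla u|+\sigma^{-3}w_0$ outside $B_{R_1}$. The kernel $\rho(x,t-s)^{-4}$ varies by a bounded factor on unit time intervals. So (\ref{resloc}) and (\ref{wprop}) bound all local terms by $Cw_1$; the term $|x|^{-4}m_0(t)$ is treated as in Corollary \ref{far}. With (\ref{A2}) and the last claim of Lemma \ref{kato}, we get
\[
|\nabla u|\le Cw_1+c\,d^{-4}\star(V|\nabla u|)\qquad\mbox{for large }|x|.
\]
Lemma \ref{compare}, followed by (\ref{resloc}) and (\ref{wprop}), completes the proof.\epf

We say that the data are \emph{compactly supported} if $a$ has bounded support, $f$ is bounded with bounded support, and $b(t)=0$ for large $t$.

\begin{corollary}\label{compact}
Assume (\ref{U}) and (N), and let $u$ be an admissible solution with compactly supported data. Then (\ref{resloc}) holds with $\kappa=3$, and there is $R$ such that
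\[
|u|\lesssim\rho^{-3},\qquad|\nabla u|\lesssim\rho^{-4}+\rho^{-3}\sigma^{-2}\qquad(|x|\ge R,\ t>0).
\]
In particular (\ref{new}) and (\ref{new2}) hold.
\end{corollary}
\pf By (\ref{kernel}), conditions (\ref{A0})--(\ref{A2}) hold with $w_0=\rho^{-3}$ and $w_1=w_0(\rho^{-1}+\sigma^{-2})$. Inequality (\ref{new2}) follows because $\rho^2\gtrsim\rho\sigma\gtrsim\sigma^2+t$, by Lemma \ref{weights}(a).\epf

We turn to the data of \cite[section 8]{De19}. The assumptions made there include the following. The initial velocity lies in $L^{p_0}$, $1<p_0\le2$, and $a,\nabla a$ are bounded for large $|x|$. The force satisfies
\[
f\in L^{s_0}(0,\infty;L^{q_0})\cap L^{\varrho_0}(0,\infty;L^\infty(B_{R'}^c)),\qquad\|f\|_{L^2(t,\infty;L^{3/2})}\lesssim(1+t)^{-\zeta_1},
\]
for some $R'$, with $3/(2q_0)+1/s_0>3/2$, $\varrho_0>2$ and $\zeta_1>0$. The boundary data have zero flux and decay at a rate $\zeta_2\in(0,1)$ in Shen's space $H_\infty$. We use this last assumption only through \cite[Theorem 7.1]{De19}. That theorem shows that $b$ is the trace of the single layer potential $\mathfrak V(\phi)$, with kernel $\Lambda$, of a density satisfying $\|\phi\|_{L^2(\partial\Omega\times(t,\infty))}\lesssim(1+t)^{-\zeta_2}$.

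Interpolation between $L^2(L^{3/2})$ and $L^{\varrho_0}(L^\infty)$ provides $\overline q<\infty$, $\overline s$ and $\zeta_3>0$ with
\begin{equation}\label{zeta3}
3/(2\overline q)+1/\overline s<1/2,\qquad\|f\|_{L^{\overline s}(t,\infty;L^{\overline q}(B_{R'}^c))}\lesssim(1+t)^{-\zeta_3}.
\end{equation}

\begin{corollary}\label{general}
Let $U$, the data and the $L^2$-strong solution $u$ be as in \cite[Theorem 8.4]{De19}, and assume (N). For any $\zeta_3$ as in (\ref{zeta3}), inequality (\ref{old}) holds with
\[
X(t)=(1+t)^{-\kappa},\qquad\kappa:=\min\Big\{\zeta_1,\ \zeta_2,\ \zeta_3,\ \frac3{2q_0}+\frac1{s_0}-1,\ \frac3{2p_0}\Big\}.
\]
\end{corollary}
\pf We check (\ref{A0})--(\ref{A2}) with $w_0=w_1=(1+t)^{-\kappa}$. For $t\ge1$, $|\I(a)|+|\nabla\I(a)|\lesssim t^{-3/(2p_0)}$. For $t\le1$ and large $|x|$ these terms are bounded, because $\Lambda$ acts on the solenoidal field $a$ as a shifted heat kernel.

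For $d^{-3}\star|f|$ and $d^{-4}\star|f|$ we use Lemma \ref{weights}(d). Let $t\ge2$ and $|x|\ge R'+1$. The times $s<t/2$ contribute $Ct^{1-3/(2q_0)-1/s_0}$. The times $t/2<s<t-1$ contribute $Ct^{-\zeta_1}$. The times $s>t-1$ contribute $Ct^{-\zeta_1}$ from $B_{R'}$ and $Ct^{-\zeta_3}$ from $B_{R'}^c$. The last two estimates also give a bound for $t\le2$.

To estimate $[b]_t$, use the extension $\mathfrak V(\one_{\{s>t/2\}}\phi)+Q_{R_0}\mathfrak V(\one_{\{s<t/2\}}\phi)$. The operator $\mathfrak V$ maps $L^2$-densities to solutions of the homogeneous Oseen system in $L^\infty(L^2)$ with gradient in $L^2(L^2)$ (\cite[Theorems 4.6, 4.10]{De19}). It is bounded by the closed graph theorem, and the equation controls the time derivative. So the first summand has norm $\lesssim t^{-\zeta_2}$. For large $t$, the second potential and its derivatives are $O(t^{-3}t^{1/2})$ on $B_{2R_0}\times(t,t+2)$, by (\ref{kernel}).

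Theorem \ref{main} now gives $|\partial_x^\alpha u|\lesssim(1+t)^{-\kappa}$ for large $|x|$. Combine this with the bound $|\partial_x^\alpha u|\lesssim(|x|\nu(x))^{-1-|\alpha|/2}$ from \cite[Theorem 8.3]{De19}.\epf

Classical regularity theory places weak solutions in the class (\ref{class}).

\begin{corollary}\label{leray}
Let $U=0$, $b=0$, and let the data be compactly supported. Let $u$ be a Leray--Hopf solution satisfying the strong energy inequality. Suppose that, outside some ball, it satisfies the local energy inequality with a pressure in $L^{3/2}(0,T;L^q)$, for all $T$ and some $q\in[3/2,\infty)$. Then the conclusions of Corollary \ref{compact} hold.
\end{corollary}
\pf Only the last condition in (\ref{class}) needs proof. The Stokes operator $\mathcal A$ in $L^2_\sigma(D)$ satisfies $\|\varphi\|_3\lesssim\|\mathcal A^{1/4}\varphi\|_2$ (\cite[Lemma III.2.4.2]{Sohr}). So the gradient of the Stokes flow with initial datum $g$ has $L^2$-norm $\lesssim\min\{t^{-3/4}\|g\|_{3/2},\,t^{-1/2}\|g\|_2\}$. Since $\|(u\cdot\nabla)u\|_{3/2}\lesssim\|\nabla u\|_2^2$, the Fujita--Kato iteration provides $T_1>0$ with the following property.
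\begin{itemize}
\item[($*$)] For $f=0$, every $a'\in\V$ with $\|\nabla a'\|_2\le1$ starts a solution in $C([0,2T_1];\V)$ with $\|\nabla u\|_2\le2$.
\end{itemize}
Each sufficiently late interval of length $T_1$ contains a time at which $\|\nabla u\|_2\le1$ and from which the energy inequality holds. Weak-strong uniqueness (\cite[Theorem V.1.5.1]{Sohr}) is unaffected by the skew-symmetric Oseen term. Thus $\|\nabla u(t)\|_2\le2$ for all $t$ beyond some $T$.

Outside a large ball, the extension of $(u,\pi)$ by zero to $t<0$ is a suitable weak solution without force. After a Galilean transformation and multiplication by $\tau$, it solves the usual Navier--Stokes system. The integrals of $|u|^3+|\pi|^{3/2}$ over unit parabolic cylinders with times $\le T+1$ tend to $0$ as the cylinders move to infinity. Smallness of this integral implies a uniform bound for the velocity on the half cylinder \cite{CKN}, \cite{Lin}. So $u$ is bounded on $B_R^c\times(0,T)$ for some $R$, and (\ref{class}) follows.\epf

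We now identify the leading term and show that it can be nonzero.

\begin{theorem}\label{profile}
In the situation of Corollary \ref{compact} there are $M\in\R^3$ and $R$ such that
\begin{equation}\label{prof}
|u(x,t)-\Lambda(x,t)M|\lesssim\rho(x,t)^{-3}\Big(\frac{\log(1+\sigma(x))}{\sigma(x)}+\frac1t\Big)\qquad(|x|\ge R,\ t\ge1).
\end{equation}
For every $\Omega$ and $\tau$ there is an $L^2$-strong solution with $U=0$, $f=0$, $b=0$, $a\in C^\infty_{0,\sigma}(D)$ and $M\ne0$.
\end{theorem}
\pf We use (\ref{repf}) and write $\rho=\rho(x,t)$. First, $|u^{(0)}|\lesssim|x|^{-3}t^{-3}\lesssim\rho^{-3}(|x|^{-3}+t^{-3})$. Next, $\|F(s)\|_{L^1(D_r)}\lesssim(1+s)^{-3}$ for each $r$, and $|F(Y)|\lesssim\sigma(y)^{-2}\rho(Y)^{-3}$ for large $|y|$. So Lemma \ref{weights}(b),(c),(e),(f) gives
\[
d^{-4}\star|F|\lesssim\rho^{-3}\sigma^{-1}+\rho^{-4}\log(1+\rho).
\]
Both bounds are dominated by the right-hand side of (\ref{prof}).

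The distributions $a-Q^*a$ and $f(s)+\ell_s$ are supported in a fixed ball $B$. By (\ref{ell}), the second has norm $\lesssim(1+s)^{-3}$ on $C^2(\overline B)$. Let $M$ be their total mass. That is, for $e\in\R^3$ and $\Phi_e:=e-Qe$,
\begin{equation}\label{M}
M\cdot e=\la a,\Phi_e\ra+\int_0^\infty\big(\la u,A\Phi_e\ra+\la F,\nabla\Phi_e\ra+\la f,\Phi_e\ra\big)\,ds.
\end{equation}
Put $s_*:=\min\{t/2,c\rho\}$ with a small $c>0$. Then $s_*\gtrsim t^{1/2}$. For $0\le s\le s_*$ and large $|x|$, the function $y\mapsto\Lambda(x-y,t-s)-\Lambda(x,t)$ has $C^2(\overline B)$-norm $\lesssim(1+s)\rho^{-4}$. This follows from (\ref{kernel}) and $\partial_t\Lambda=(\Delta-\tau\partial_1)\Lambda$. So these times cause an error $O(\rho^{-4})$. The later times cause an error of at most
\[
C\int_{s_*}^t\rho(x,t-s)^{-3}(1+s)^{-3}ds+C\rho^{-3}\int_{s_*}^\infty(1+s)^{-3}ds\lesssim\rho^{-3}(\sigma^{-2}+t^{-1}),
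\]
where the first integral is split at $s=c\rho$. This proves (\ref{prof}).

Now let $U$, $f$, $b$ vanish, and fix $e\ne0$. The stationary problem $-A\zeta+\nabla q=A\Phi_e$, $\dv\zeta=0$, $\zeta|\partial\Omega=0$ has a solution with $\nabla\zeta\in L^2$ and $|\nabla^j\zeta(x)|\lesssim\sigma(-x)^{-2-j}$ for large $|x|$, $j=0,1$ (\cite[sections VII.2, VII.6]{Ga}). In particular $\zeta\in L^3$ and $\nabla\zeta\in L^{3/2}$. Insert $Q_r\zeta$ into (\ref{weak}), let $r\to\infty$, and test the equation for $\zeta$ with $u(s)\in\V$. This gives
\[
\la u(t),\zeta\ra=\la a,\zeta\ra+\int_0^t\big(-\la u,A\Phi_e\ra+\la F,\nabla\zeta\ra\big)\,ds.
\]
By Corollary \ref{compact}, $\|u(t)\|_{3/2}\to0$. So with $\Psi:=\Phi_e+\zeta$, equation (\ref{M}) and the energy inequality yield
\[
M\cdot e=\la a,\Psi\ra+\tau\int_0^\infty\la u\otimes u,\nabla\Psi\ra\,ds=\la a,\Psi\ra+O(\|a\|_2^2).
\]
The field $\Psi$ is not a gradient in $D$. Otherwise its zero extension would be harmonic in $\R^3$, vanish in $\Omega$, and tend to $e$ at infinity. So $\la a_0,\Psi\ra\ne0$ for some $a_0\in C^\infty_{0,\sigma}(D)$. Take $a=\epsilon a_0$ with $\epsilon>0$ small. The energy inequality allows us to apply ($*$) repeatedly, in steps of length at least $T_1$. This gives a global $L^2$-strong solution, and $M\cdot e\ne0$.\epf

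Suppose $M\ne0$. We have $\Gamma(0,t)=\frac23(4\pi t)^{-3/2}\mathrm{Id}$. As $|z|^2/t\to\infty$, the matrix $\Gamma(z,t)$ is asymptotic to the invertible matrix $\nabla^2(4\pi|z|)^{-1}$. So (\ref{prof}) yields $|u(\tau te_1,t)|\approx t^{-3/2}$ for large $t$. It also yields $|u|\approx|x|^{-3}$ as $|x|\to\infty$ for fixed large $t$, and $|u|\approx t^{-3}$ as $t\to\infty$ for fixed large $|x|$. Near $\tau te_1$ the velocity changes by an amount $\approx t^{-3/2}$ over a distance $\approx t^{1/2}$, so the supremum of $|\nabla u|$ there is $\gtrsim t^{-2}$. Thus neither (\ref{new}) nor the temporal rates in (\ref{new2}) can be improved, and Theorem \ref{main} fails for $w_0=\rho^{-\kappa}$ with $\kappa>3$.

Finally we show that (N) is necessary in Theorem \ref{main}.

\begin{theorem}\label{necessary}
Let $U$ satisfy (\ref{U}) but not (N), and let $1/2<\kappa\le3$. Then there is an $L^2$-strong solution with $a=0$, $b=0$, whose force satisfies (\ref{A0}), (\ref{A1}) with $w_0=\rho^{-\kappa}$, such that
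\[
\limsup_{t\to\infty}t^\kappa\|u(t)\|_{L^2(D_r)}=\infty\qquad\mbox{for some }r.
\]
\end{theorem}
\pf Let $\psi$ be a neutral mode with frequency $\omega$ and $\re\psi\ne0$. Fix $R$ such that $\psi$ is bounded on $B_R^c$. By Lemma \ref{approx} there are $r_j\ge R$ with $r_j\to\infty$ and $\|g_{r_j}\|_{7/4}\le1/j$. Put $\psi_j:=Q_{r_j}\psi$. Take $\eta\in C_0^\infty(1,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[4/3,5/3]$. For numbers $T_j\ge1$ with $T_{j+1}\ge2T_j$, define
\[
u(x,t):=\sum_{j\ge1}j\,T_j^{-\kappa}\eta(t/T_j)\re\big(e^{i\omega t}\psi_j(x)\big).
\]
With the corresponding combination of the pressures $\chi_{r_j}p$, this field solves (\ref{NS}). Its force satisfies
\[
|f|\le\sum_j\one_{(T_j,2T_j)}(t)\,T_j^{-\kappa}h_j(x),\qquad h_j:=j|g_{r_j}|+CjT_j^{-1}|\psi_j|+Cj^2T_j^{-\kappa}|\psi_j||\nabla\psi_j|.
\]
Choose $T_j$ so large that $\tau T_j\ge4r_j$ and
\[
\|h_j\|_{L^{3/2}(D_R)}+\|h_j\|_{L^{7/4}(B_R^c)}\le2,\qquad\|h_j\|_1\le T_j,\qquad j^2T_j^{1-2\kappa}\|\psi_j\|_{H^1}^2\le2^{-j}.
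\]
Then $u$ is $L^2$-strong and (\ref{A1}) holds. On the support of the $j$-th term we have $\rho(Y)\approx T_j$. By Lemma \ref{weights}(c), $k_3*h_j\lesssim1$ on $B_{R+1}^c$. Distinguishing whether $\rho(Y)\ge\rho(X)/2$ or not, we obtain for $|x|\ge R+1$
\[
(d^{-3}\star|f|)(X)\lesssim\sum_{T_j\gtrsim\rho(X)}T_j^{-\kappa}+\rho(X)^{-3}\sum_{T_j\lesssim\rho(X)}T_j^{2-\kappa}\lesssim\rho(X)^{-\kappa}.
\]
This is (\ref{A0}). For large $j$ there is $t\in[4T_j/3,5T_j/3]$ with $e^{i\omega t}=1$. At this time $u=jT_j^{-\kappa}\re\psi$ in $D_{r_j}$, which proves the theorem.\epf

\begin{thebibliography}{99}

\bibitem{As} Y. Asami, Weighted $L^q$-$L^r$ estimates of a generalized Oseen evolution operator in exterior domains, with applications to the Navier--Stokes flow past a rigid body. arXiv:2611.00649.

\bibitem{Be} A. Beurling, Un th\'eor\`eme sur les fonctions born\'ees et uniform\'ement continues sur l'axe r\'eel. Acta Math. 77 (1945), 127--136.

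\bibitem{BJ} K. Bogdan, T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. Comm. Math. Phys. 271 (2007), 179--198.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations. Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{De13} P. Deuring, Spatial decay of time-dependent incompressible Navier--Stokes flows with nonzero velocity at infinity. SIAM J. Math. Anal. 45 (2013), 1388--1421.

\bibitem{De19} P. Deuring, Pointwise decay in space and in time for incompressible viscous flow around a rigid body moving with constant velocity. J. Math. Fluid Mech. 21 (2019). Theorem numbers refer to arXiv:1709.01385.

\bibitem{De2} P. Deuring, Time-dependent incompressible viscous flows around a rigid body: estimates of spatial decay independent of boundary conditions. See also the account in \cite[section 1]{Ta}.

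\bibitem{ES} Y. Enomoto, Y. Shibata, On the rate of decay of the Oseen semigroup in exterior domains and its application to Navier--Stokes equation. J. Math. Fluid Mech. 7 (2005), 339--367.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems. 2nd ed., Springer, 2011.

\bibitem{GHH} M. Geissert, H. Heck, M. Hieber, On the equation $\dv u=g$ and Bogovskii's operator in Sobolev spaces of negative order. Oper. Theory Adv. Appl. 168 (2006), 113--121.

\bibitem{KS} T. Kobayashi, Y. Shibata, On the Oseen equation in the three dimensional exterior domains. Math. Ann. 310 (1998), 1--45.

\bibitem{Lin} F. Lin, A new proof of the Caffarelli--Kohn--Nirenberg theorem. Comm. Pure Appl. Math. 51 (1998), 241--257.

\bibitem{Ne} J. Neustupa, A spectral criterion for stability of a steady viscous incompressible flow past an obstacle. J. Math. Fluid Mech. 18 (2016), 133--156.

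\bibitem{Sa} L. I. Sazonov, Justification of the linearization method in the flow problem. Russian Acad. Sci. Izv. Math. 45 (1995), 315--337.

\bibitem{Si} L. Simon, Schauder estimates by scaling. Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Sohr} H. Sohr, The Navier--Stokes Equations. An Elementary Functional Analytic Approach. Birkh\"auser, 2001.

\bibitem{So} V. A. Solonnikov, Estimates for solutions of a non-stationary linearized system of Navier--Stokes equations. Trudy Mat. Inst. Steklov. 70 (1964), 213--317.

\bibitem{Ta} T. Takahashi, Anisotropically weighted $L^q$-$L^r$ estimates of the Oseen semigroup in exterior domains, with applications to the Navier--Stokes flow past a rigid body. arXiv:2208.14584.

\bibitem{TW} T. Takahashi, K. Watanabe, Navier--Stokes flow in the exterior of a moving obstacle with a Lipschitz boundary. arXiv:2402.05618.

\bibitem{Yu} V. I. Yudovich, An example of loss of stability and generation of a secondary flow in a closed vessel. Mat. Sb. 74 (1967), 565--579.

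\bibitem{Zh} Q. S. Zhang, Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$. Manuscripta Math. 93 (1997), 381--390.

\end{thebibliography}

\end{document}
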